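\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\fF}{\mathfrak F}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Dr}{\mathrm U^D_q(\hg)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\JS}{J^{\rm S}}
\newcommand{\Jc}{J^{\rm cl}}
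\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sym}{\operatorname{sym}}
\allowdisplaybreaks

\begin{document}

\title[Drinfeld realisations of quantum affine superalgebras]{Drinfeld realisations of untwisted and twisted\\ quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Drinfeld realisation, with a complete set of Serre relations, is constructed for the quantum affine superalgebra of every symmetrisable affine Lie superalgebra outside the series $\Sl(2m+1|2n+1)^{(4)}$. This includes the exceptional types and all twistings of order two. The central element is not specialised, and one proof covers all types.
\end{abstract}
\subjclass[2020]{17B37, 17B67, 81R10}
\keywords{Quantum affine superalgebras; Drinfeld realisations; shuffle algebras}
\maketitle
\tableofcontents

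\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators or by currents. Drinfeld \cite{Dr} stated that the two presentations agree, and this was proved by Beck \cite{Be} and Damiani \cite{Da}. Finite dimensional and vertex operator representations are usually studied through the currents. For superalgebras the Chevalley presentation is due to Yamane \cite{Y99}, while current presentations have been obtained a few series at a time.

In this paper we treat together the affine Lie superalgebras
\begin{equation}\label{eq:list}
\g^{(1)}\ \ (\g\text{ any basic Lie superalgebra}),\qquad \Sl(m|2n)^{(2)},\qquad \osp(2m|2n)^{(2)},
\end{equation}
where $\Sl(2|2)^{(2)}$, which is not on van de Leur's list \cite{vdL}, is omitted. By his classification, the only other symmetrisable affine Lie superalgebras with nonzero odd part are the $\Sl(2m+1|2n+1)^{(4)}$.

\smallskip
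\noindent{\bf 1.1.}
Xu and Zhang \cite{XZ} established Drinfeld realisations for $\osp(1|2n)^{(1)}$, $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. These have no isotropic odd roots, and the proof transfers Drinfeld's theorem from ordinary quantum affine algebras. With isotropic roots, the isomorphism is known in untwisted type $A$ \cite{Y99,LYZ} and for $\osp(2m+1|2n)^{(1)}$ in the standard parity \cite{WLZ}. Surjections from current algebras were constructed for $D(2,1;\alpha)^{(1)}$ in \cite{HSTY}, and for all untwisted orthosymplectic types by Bezerra, Futorny and Kashuba \cite{BFK}, who conjectured injectivity. The halves of the current algebras have been identified with shuffle algebras in type $A$ \cite{Ts}, for $D(2,1;\alpha)$ \cite{FH}, and in types $B,C,D$ by Negu\c t and Tsymbaliuk \cite{NT}. For the exceptional types, Dahiya and Mukhin \cite{DM} record the isomorphism as open and give a conjectural realisation without Serre relations. We know of no earlier proof for $F(4)^{(1)}$, $G(3)^{(1)}$, or a twisted series with isotropic roots.

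Theorem \ref{thm:main} gives the isomorphism for all of \eqref{eq:list}, starting from any Dynkin diagram of the finite dimensional superalgebra that is stable under the twisting. The Serre relations are obtained from those of finite type by a single formula. Two further relations are needed when there is an odd non-isotropic simple root.

\smallskip
\noindent{\bf 1.2.}
The proof uses neither braid groupoids nor calculations with individual higher order Serre relations. Section \ref{sec:serre} shows that our relations generate the kernel of a shuffle map. The key point is that the nilradical of a Borel subalgebra has almost no invariant bilinear forms. Section \ref{sec:proof} constructs the affine Chevalley generators and finishes with a dimension count.

Several ideas come from earlier work. The shuffle map is that of Feigin and Odesskii, and its comparison with a current Lie algebra at $q=1$ goes back to Enriquez \cite{En}. Cocycles of current Lie algebras were described by Neeb and Wagemann \cite{NW}, and invariant forms on ordinary nilradicals were studied by Magnin \cite{Ma}. The subalgebras in Section \ref{sec:slope} and the straightening of words in Section \ref{sec:hold} are modelled on Negu\c t's slope method \cite{Ne}. Polynomial factors in twisted Serre relations appear in \cite{Dr,CJKT}.

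\smallskip
\noindent{\bf 1.3.}
We do not obtain a realisation for $\Sl(2m+1|2n+1)^{(4)}$. There the primitive imaginary root is odd, so no presentation of the form in Definition \ref{def:DR} can respect both weight and parity. Already in rank two the imaginary root vectors fail to commute \cite{Li}.

\smallskip
Throughout, $K\supset\C$ is a subfield of $\C((\hbar))$ which is stable under $\hbar\mapsto-\hbar$ and contains $q=e^\hbar$ and the elements $q^{c_{ij}}$ below. One may take $\C(q)$, or $\C(q,q^\alpha)$ for $D(2,1;\alpha)$. The ring $\A=K\cap\C[[\hbar]]$ is a discrete valuation ring with uniformiser $\varpi=q-q^{-1}$. If $V$ is a subspace of a space with a given $\A$-form, then $V_\A$ is its intersection with that form, and the \emph{reduction} $\overline V$ is the image of $V_\A$ modulo $\varpi$. All brackets are supercommutators.

\section{Drinfeld realisations of quantum affine superalgebras}

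Let $\g=\n^-\oplus\mathfrak h\oplus\n$ be a finite dimensional contragredient Lie superalgebra with indecomposable Cartan matrix, other than $\Sl(1|1)$. Fix any simple roots $\alpha_i$ ($i\in I$), with parities $|i|$. We take $\g$ to be generated by $e_i,f_i$, with the $h_i=[e_i,f_i]$ linearly independent and $[h_i,e_j]=c_{ij}e_j$, where $c_{ij}=c_{ji}$. The centre $\mathfrak z$ is zero unless $\g=\Sl(n|n)$. Roots are taken in the free abelian group $Q$ on the $\alpha_i$. Distinct nodes $i,j$ are \emph{adjacent} if $c_{ij}\ne0$. An odd node with $c_{ii}\neq0$ is \emph{black}. Three pairwise adjacent nodes form a \emph{triangle}.

Let $\sigma$ be a permutation of $I$ of order $\kappa\in\{1,2\}$ preserving the parities and $(c_{ij})$, with $(\g,\kappa)\ne(\Sl(2|2),2)$. Choose a set $I_\sigma$ of orbit representatives. Put $d_i=\kappa$ if $\sigma i=i$, and $d_i=1$ otherwise. Let $Q_\sigma$ be the quotient of $Q$ in which $\alpha_{\sigma i}=\alpha_i$, with the form
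$\langle\alpha_i,\alpha_j\rangle=\sum_{l=0}^{\kappa-1}c_{i,\sigma^lj}$.
For $\kappa=2$, let $\g_{[r]}$ be the $(-1)^r$-eigenspace of the automorphism induced by $\sigma$. For $\kappa=1$, let $\g_{[r]}=\g$. We use the following standard facts \cite{Ka,vdL}.

\begin{itemize}
\item[(F1)] Root spaces are one dimensional, and $[\g_\mu,\g_\nu]=\g_{\mu+\nu}$ whenever $\mu,\nu,\mu+\nu$ are roots. There is at most one black node, and none if $\kappa=2$. A node $j$ adjacent to a black node $i$ has $c_{ij}=-c_{ii}$. No four nodes are pairwise adjacent. A triangle is a diagram of $D(2,1;\alpha)$, $\osp(2|4)$ or $G(3)$, and the $c_{ij}$ on its three edges have sum zero.
\item[(F2)] The algebra $\n_{[0]}$ is generated by the $e_i+e_{\sigma i}$. The $\g_{[0]}$-module $(\g/\mathfrak z)_{[1]}$ is irreducible; let $\theta\in Q_\sigma$ be its highest weight. The affine Lie superalgebra $\hg$ obtained from $\bigoplus_r(\g/\mathfrak z)_{[r]}t^r$ is contragredient, with simple roots $\alpha_0=\delta-\theta$ and $\alpha_i$ ($i\in I_\sigma$). Its negative part is $\hn^-=\n^-_{[0]}\oplus\bigoplus_{r<0}(\g/\mathfrak z)_{[r]}t^r$.
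\end{itemize}
Here $\delta$ is even and orthogonal to all roots. Every member of \eqref{eq:list} is such a $\hg$.

\subsection{Drinfeld realisations}
Given parities and a symmetric matrix $(b_{ij})$, consider generators $E_i,F_i$ of parity $|i|$ and commuting even generators $K_i^{\pm1}$, subject to
\begin{equation}\label{eq:DJ}
K_iE_jK_i^{-1}=q^{b_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-b_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/\varpi .
\end{equation}
Let $\cR\subset K\langle E_i\rangle$ be the radical of the standard bilinear form, that is, the kernel of the quantum symmetriser for the braiding $(-1)^{|i||j|}q^{-b_{ij}}$. It is an ideal and a coideal. For $u\in K\langle E_i\rangle$ write $\varpi[u,F_j]=K_ju'_j-u''_jK_j^{-1}$ with $u'_j,u''_j\in K\langle E_i\rangle$. If $u$ has no constant term, then $u\in\cR$ if and only if all $u'_j,u''_j\in\cR$. The ideal $\cR^-\subset K\langle F_i\rangle$ is defined in the same way.

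\begin{defi}[\cite{Y99}]
The superalgebra $\U_q(\hg)$ is the quotient of the algebra \eqref{eq:DJ}, for $b_{ij}=\langle\alpha_i,\alpha_j\rangle$ and $i,j\in I_\sigma\cup\{0\}$, by $\cR$ and $\cR^-$. We adjoin a central square root of $K_\delta=K_0K_\theta$.
\end{defi}

\begin{lem}\label{lem:semi}
Let $\mathfrak m$ be the positive part of the contragredient Lie superalgebra of $(b_{ij})$. Then $\overline\cR$ maps to zero in $\U(\mathfrak m)$. Hence $\dim(K\langle E_i\rangle/\cR)_\nu\ge\dim\U(\mathfrak m)_\nu$ for all weights $\nu$, and similarly for $\cR^-$.
\end{lem}
\begin{proof}
An element of $\cR_\A$ lies in the radical of the Shapovalov form for every lowest weight $K_i=q^{\lambda_i}$ with $\lambda_i\in\Z$. These forms reduce to the classical ones, whose determinant on $\U(\mathfrak m)_\nu$ is a nonzero polynomial in $\lambda$ \cite{GK}.
\end{proof}

Write $\cR_\g$ for the ideal $\cR$ of the finite type matrix $(c_{ij})_{i,j\in I}$. The PBW theorem in finite type \cite{Y99,AAY,AA} says that the inequality in Lemma \ref{lem:semi} is then an equality. Therefore
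\begin{itemize}
\item[(F3)] $\overline{\cR_\g}$ is the kernel of $\C\langle E_i\rangle\to\U(\n)$.
\end{itemize}
Fix a finite set $\Sigma$ of homogeneous generators of $\cR_\g$. Explicit choices for all Dynkin diagrams are listed in \cite{Y99,AA}.

For $i,j\in I$, and with $p=q^{c_{ii}}$ in the first line, put
\[
\begin{array}{l|c|c|c}
 & M^\circ_{ij}(z,w)&N^\circ_{ij}(z,w)&u^\circ_{ij,r}\\ \hline
i=j\text{ black}&(z-p^2w)(z-p^{-1}w)&(p^2z-w)(p^{-1}z-w)&p^{2r}-p^{-2r}-p^r+p^{-r}\\
c_{ij}=0&1&1&0\\
\text{otherwise}&z-q^{c_{ij}}w&q^{c_{ij}}z-w&q^{rc_{ij}}-q^{-rc_{ij}}
\end{array}
\]
If $\kappa=1$, set $M=M^\circ$, $N=N^\circ$, $u=u^\circ$ and $\xi_{ij}=1$. If $\kappa=2$, set
\begin{align*}
M_{ij}(z,w)&=M^\circ_{ij}(z,w)M^\circ_{i,\sigma j}(z,-w),& u_{ij,r}&=u^\circ_{ij,r}+(-1)^ru^\circ_{i,\sigma j,r},\\
N_{ij}(z,w)&=N^\circ_{ij}(z,w)N^\circ_{i,\sigma j}(z,-w),& \xi_{ij}(z,w)&=z+q^{c_{i,\sigma j}}w .
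\end{align*}

\begin{defi}\label{def:DR}
The superalgebra $\Dr$ has generators $x^\pm_{i,r}$ of parity $|i|$ and even generators $a_{i,r}$ ($r\neq0$), $k_i^{\pm1}$, $\gamma^{\pm1/2}$, where $i\in I_\sigma$ and $r\in d_i\Z$. We put $x^\pm_{i,r}=a_{i,r}=0$ for $r\notin d_i\Z$, and $x^\pm_{\sigma i,r}=(-1)^rx^\pm_{i,r}$ if $\kappa=2$. Set
\[
x_i(z)=\sum_rx^+_{i,r}z^{-r},\qquad \psi_i^\pm(z)=\sum_r\psi^\pm_{i,r}z^{-r}=k_i^{\pm1}\exp\Big(\pm\sum_{r>0}a_{i,\pm r}z^{\mp r}\Big).
\]
The relations are as follows.

(1) The element $\gamma^{1/2}$ is central, the $k_i$ commute with each other and with the $a_{j,r}$, and for all generators
\begin{gather}
k_ix^\pm_{j,s}k_i^{-1}=q^{\pm\langle\alpha_i,\alpha_j\rangle}x^\pm_{j,s},\qquad
[a_{i,r},x^\pm_{j,s}]=\pm\frac{u_{ij,r}}r\gamma^{\mp|r|/2}x^\pm_{j,r+s},\label{eq:ax}\\
[a_{i,r},a_{j,s}]=\delta_{r+s,0}\frac{u_{ij,r}}r(\gamma^r-\gamma^{-r}),\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\big(\gamma^{(r-s)/2}\psi^+_{i,r+s}-\gamma^{(s-r)/2}\psi^-_{i,r+s}\big)/\varpi,\label{eq:xx}\\
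\textstyle\sum_iv_ia_{i,r}=0\quad\text{whenever }v_i\in K\text{ and }\sum_iv_iu_{ij,r}=0\text{ for all }j.\label{eq:lin}
\end{gather}
These relations are preserved by the anti-involution $\Omega$, with $\Omega(ab)=\Omega(b)\Omega(a)$, given by
\[
\hbar\mapsto-\hbar,\quad x^\pm_{i,r}\mapsto x^\mp_{i,-r},\quad a_{i,r}\mapsto-a_{i,-r},\quad k_i\mapsto k_i^{-1},\quad\gamma^{1/2}\mapsto\gamma^{-1/2}.
\]

(2) Serre relations: the following, together with their images under $\Omega$.
\begin{itemize}
\item[(A)] $M_{ij}(z,w)x_i(z)x_j(w)=(-1)^{|i||j|}N_{ij}(z,w)x_j(w)x_i(z)$.
\item[(B)] Let $s=\sum s(i_1,\dots,i_n)E_{i_1}\cdots E_{i_n}\in\Sigma$ have weight $\alpha_{j_1}+\dots+\alpha_{j_n}\in Q$. Then
\[
\sum_{\pi\in S_n}s(j_{\pi1},\dots,j_{\pi n})\prod_{a<b}\xi_{j_{\pi a}j_{\pi b}}(z_{\pi a},z_{\pi b})\;x_{j_{\pi1}}(z_{\pi1})\cdots x_{j_{\pi n}}(z_{\pi n})=0.
\]
\item[(C)] If $i$ is black, $p=q^{c_{ii}}$ and $j$ is adjacent to $i$, then
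\begin{align*}
&\sym_{z_1,z_2,z_3}\big(z_1+(p-p^2)z_2-p^3z_3\big)x_i(z_1)x_i(z_2)x_i(z_3)=0,\\
&\sym_{z_1,z_2}(z_1-p^{-1}z_2)\big(x_i(z_1)x_i(z_2)x_j(w)+x_j(w)x_i(z_1)x_i(z_2)\\
&\hspace{45mm}-(-1)^{|j|}(p+p^{-1})x_i(z_1)x_j(w)x_i(z_2)\big)=0,
\end{align*}
where $\sym$ is the sum over permutations of the indicated variables. The first relation is imposed also when $i$ has no neighbour.
\end{itemize}
\end{defi}

The relations (C) are forms of those in \cite[Definition 2.2(D)]{XZ}, which come from Drinfeld's relations for $A_{2n}^{(2)}$. We give $x^\pm_{i,r}$ the weight $\pm\alpha_i+r\delta$ and $a_{i,r}$ the weight $r\delta$, and call $r$ the \emph{degree}.

\begin{rem}\label{rem:rank}
For fixed $r\neq0$, the space spanned by the symbols $a_{i,r}$ modulo \eqref{eq:lin} has dimension $\dim(\mathfrak h/\mathfrak z)_{[r]}$. Indeed, the $\sigma$-invariant matrix $(u^\circ_{ij,r}/r\varpi)$ reduces to $(c_{ij})$. If $\g\ne\Sl(n|n)$, both are invertible and \eqref{eq:lin} is vacuous. For $\Sl(n|n)$ with parity sequence $s_1,\dots,s_{2n}\in\{\pm1\}$ and $c_{i,i+1}=-s_{i+1}$, both have corank one, since the vector of $q^r$-integers $([s_1+\dots+s_i])_i$ lies in the kernel. So the two matrices have equal rank on each eigenspace of $\sigma$.
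\end{rem}

\subsection{The main theorem}
For $u\in\Dr$ of weight $\beta+d\delta$ with $\beta\in Q_\sigma$, put
\[
\Ad_l(u)=x^+_{l,0}u-(-1)^{|l||u|}q^{\langle\alpha_l,\beta\rangle}ux^+_{l,0}.
\]
Let $e_{i,r}=\sum_{l=0}^{\kappa-1}(-1)^{rl}e_{\sigma^li}t^r$. By (F2) there are $i_1,\dots,i_h\in I_\sigma$ such that the bracket $[e_{i_1,0},[\dots,[e_{i_{h-1},0},e_{i_h,-1}]]]$ is nonzero of weight $\theta-\delta$. Set $u_\theta=\Ad_{i_1}\cdots\Ad_{i_{h-1}}(x^+_{i_h,-1})$.

\begin{theo}\label{thm:main}
For every pair $(\g,\sigma)$ as above there is an isomorphism of superalgebras $\Psi:\U_q(\hg)\to\Dr$ with
\begin{gather*}
E_i\mapsto x^+_{i,0},\qquad F_i\mapsto x^-_{i,0},\qquad K_i\mapsto k_i\qquad(i\in I_\sigma),\\
E_0\mapsto c\,k_\theta^{-1}\Omega(u_\theta),\qquad F_0\mapsto u_\theta k_\theta,\qquad K_0\mapsto\gamma k_\theta^{-1},\qquad K_\delta^{1/2}\mapsto\gamma^{1/2},
\end{gather*}
where the scalar $c\in K^\times$ is fixed by \eqref{eq:DJ}.
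\end{theo}

The proof is given in Section \ref{sec:proof}.

\begin{rem}
The three series of \cite{XZ} arise from $(\g,\kappa)=(\osp(1|2n),1)$, $(\Sl(1|2n),2)$ and $(\osp(2|2n),2)$. As an algebra, $\U_q(\hg)$ does not depend on the choice of affine Dynkin diagram \cite[Theorem 6.6.1]{Y99}, so the theorem covers all of these choices. In untwisted orthosymplectic types, the Serre relations of \cite{BFK} generate the kernel of the shuffle map \cite{NT}, as ours do by Theorem \ref{thm:shuffle}. Up to normalisation of generators, the current algebras of \cite{BFK} are therefore isomorphic to $\U_q(\hg)$. We do not compare $\Psi$ with the braid groupoid map of \cite{BFK}.
\end{rem}

\subsection{Drinfeld realisations in terms of functions}
Let $Y=I\times\mathbb G_m$, with points $y=(i,z)$. Let $\Gamma$ be the group of order $\kappa$, generated when $\kappa=2$ by $(i,z)\mapsto(\sigma i,-z)$. Let $T_n$ be the space of $\Gamma^n$-invariant functions on $Y^n$ which are Laurent polynomials over $K$ on each component. Under the tensor product, $T=\bigoplus T_n$ is the free algebra on the $x_{i,r}=x^+_{i,r}$, where $x_{i,r}$ is the $\Gamma$-orbit sum of the function $z^r$ on $\{i\}\times\mathbb G_m$. It is graded by the height $n$, the weight $\beta\in Q_\sigma$ and the degree, and has an evident $\A$-form. A superscript $\circ$ refers to the same $\g$ with $\sigma$ replaced by the identity. Thus $T\subset T^\circ$.

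The subring $\Lambda_n\subset T_n$ of symmetric functions acts on $T_n$ by pointwise multiplication. It is generated by the power sums $\sum_a\chi(y_a)$ with $\chi\in T_1$, and these act on $T$ as derivations. By \eqref{eq:ax}, $\operatorname{ad}a_{i,r}$ is $\gamma^{-|r|/2}$ times a power sum of degree $r$.

Put $g((i,z),(j,w))=(-1)^{|i||j|}N_{ij}(z,w)/M_{ij}(z,w)$. This function is $\Gamma^2$-invariant, and $g(y,y')g(y',y)=1$. So the operators
\[
(\tau_af)(\dots,y_a,y_{a+1},\dots)=g(y_{a+1},y_a)f(\dots,y_{a+1},y_a,\dots)
\]
define an action of $S_n$ on rational functions. The \emph{shuffle map} is the sum of this action over $S_n$:
\begin{equation}\label{eq:Sh}
\Sh f(y_1,\dots,y_n)=\sum_{\pi\in S_n}f(y_{\pi1},\dots,y_{\pi n})\prod_{\substack{a<b\\ \pi^{-1}a>\pi^{-1}b}}g(y_b,y_a).
\end{equation}
Its kernel $J\subset T$ is a $\Lambda$-stable graded ideal with $J_1=0$. Write $\cS=T/J$.

Let $\Delta_mf$ be the part of \eqref{eq:Sh} in which $\pi^{-1}$ is increasing on $\{1,\dots,m\}$ and on $\{m+1,\dots,n\}$, expanded in powers of $z_b/z_a$ for $a\le m<b$. Its component in each bidegree lies in $T_m\otimes T_{n-m}$. The sum $\Delta=\sum_m\Delta_m$ is coassociative and defined over $\A$, and it reduces to the coproduct in which the $x_{i,r}$ are primitive. It is multiplicative under the rule that moving a second factor past a first factor multiplies by the expansion of $\prod g(y'',y')$ in powers of $z''/z'$. This expansion can only transfer degree from the first factor to the second. Its constant term on weights $\beta',\beta''$ is $(-1)^{|\beta'||\beta''|}q^{-\langle\beta',\beta''\rangle}$. Since
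\begin{equation}\label{eq:fact}
\Sh f=(\Sh\otimes\Sh)\Delta_mf,
\end{equation}
$J$ is a coideal and $\Delta$ descends to $\cS$. Define $\partial',\partial''$ by
\[
\Delta_1u=\sum x_{j,r}\otimes\partial'_{j,r}u,\qquad\Delta_{n-1}u=\sum\partial''_{j,r}u\otimes x_{j,r}\qquad(j\in I_\sigma,\ r\in d_j\Z).
\]

Let $\widetilde\U$ be the algebra defined by the relations (1) alone. Let $\U^0$ be the algebra on the $a_{i,r},k_i^{\pm1},\gamma^{\pm1/2}$ with the relations among them in (1).

\begin{lem}\label{lem:tri}
We have $\widetilde\U=\Omega(T)\otimes\U^0\otimes T$, and for homogeneous $u\in T$,
\begin{equation}\label{eq:comm}
\varpi[u,x^-_{j,s}]=\sum_r\Big(\pm\gamma^{(r-s)/2}\psi^+_{j,r+s}\,\partial'_{j,r}u-\gamma^{(s-r)/2}(\partial''_{j,r}u)\,\psi^-_{j,r+s}\Big),
\end{equation}
with the sign $(-1)^{|j|(|u|+|j|)}$. The quotient of $\widetilde\U$ by $J$ and $\Omega(J)$ is $\Omega(\cS)\otimes\U^0\otimes\cS$.
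\end{lem}
\begin{proof}
The first claim follows from the diamond lemma. The only ambiguity needing a calculation is the compatibility of $\operatorname{ad}a_{l,m}$ with \eqref{eq:xx}. It follows from
\[
[a_{l,m},\psi^\mp_{i,r}]=\mp\frac{u_{li,m}}m(\gamma^m-\gamma^{-m})\psi^\mp_{i,r+m},\qquad[a_{l,m},\psi^\pm_{i,r}]=0\qquad(\pm m>0).
\]
By \eqref{eq:ax}, conjugation by $\psi_i^\pm(\gamma^{\mp1/2}z)$ multiplies $x_j(w)$ by $N_{ij}/M_{ij}$, expanded in powers of $(w/z)^{\pm1}$. Apply \eqref{eq:xx} to each letter of $u$, and move $\psi^+$ to the left and $\psi^-$ to the right. This gives \eqref{eq:comm}. The last claim follows because $J$ is stable under $\partial',\partial''$ and $\Lambda$.
\end{proof}

Let $\JS\subset T$ be the ideal generated by the coefficients of (A), (B) and (C). It is $\Lambda$-stable. The relations (A) are the elements $f-\tau_1f$ with $f$ divisible by $M_{ij}$ on each component $(i,j)$. Define
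\[
\Phi:T_n^\circ\to T_n,\qquad\Phi(f)=\sum_{\epsilon\in\Gamma^n}\epsilon(\Xi f),\qquad\Xi=\prod_{a<b}\xi_{i_ai_b}(z_a,z_b),
\]
and identify $E_i$ with $x^\circ_{i,0}$. The relations (B) span the elements $\Phi(\lambda s)$ with $s\in\Sigma$ and $\lambda\in\Lambda^\circ$. In fact
\begin{equation}\label{eq:allR}
\Phi(\lambda s)\in\JS\qquad\text{for all }s\in\cR_\g,\ \lambda\in\Lambda^\circ.
\end{equation}
To see this, let $s=us'v$ with $s'\in\Sigma$. Then $\lambda\Xi$ is the factor $\Xi$ for the variables of $s'$, times a function symmetric in those variables.

\section{Completeness of the Serre relations}\label{sec:serre}

Let $L=\bigoplus_r\n_{[r]}t^r\subset L^\circ=\n[t,t^{-1}]$. The reduction $\overline T$ is the enveloping algebra of the free Lie superalgebra $\fF$ on the $x_{i,r}$. Let $\rho:\overline T\to\U(L)$ be the surjection $x_{i,r}\mapsto e_{i,r}$; it is the restriction of the corresponding map $\overline{T^\circ}\to\U(L^\circ)$. Its kernel $\Jc$ is generated by $\Jc\cap\fF$.

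\begin{theo}\label{thm:shuffle}
We have $\JS=J$ and $\overline J=\Jc$. Hence $\Dr=\Omega(\cS)\otimes\U^0\otimes\cS$ and $\overline\cS=\U(L)$.
\end{theo}

\subsection{Invariant forms on the nilradical}

\begin{lem}\label{lem:form}
Let $B\ne0$ be an invariant supersymmetric bilinear form on $\n$ of weight $\beta\in Q$, with $\hgt\beta\ge3$. Then $\beta$ is the sum of the simple roots of a triangle, or $\beta=3\alpha_i$ with $i$ black, or $\beta=2\alpha_i+\alpha_j$ with $i$ black and $j$ adjacent to $i$.
\end{lem}
\begin{proof}
Let $S$ be the support of $\beta$ and $\mu_i=\beta-\alpha_i$. The form is nonzero on some pair of Lie monomials, and by invariance any chosen letter can be isolated in the first argument. So for every $i\in S$, $\mu_i$ is a root and $B(e_i,\g_{\mu_i})\ne0$. If $\mu_i-\alpha_j$ is a root, with root vector $v$, then by (F1)
\begin{equation}\label{eq:form}
0\ne B(e_i,[e_j,v])=B([e_i,e_j],v)=\pm B(e_j,[e_i,v]).
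\end{equation}

If $S=\{i\}$, then $\mu_i=2\alpha_i$ and $i$ is black. Otherwise choose $i\in S$ not black, and $j$ such that $\mu_i-\alpha_j$ is a root. By \eqref{eq:form}, $j\ne i$ and $[f_j,[e_i,\g_{\mu_i}]]=\C[e_i,v]\ne0$. Hence $\beta$ is a root. Now for any distinct $i,j\in S$,
\[
0\neq[f_j,\g_\beta]=[e_i,[f_j,\g_{\mu_i}]].
\]
So $\mu_i-\alpha_j$ is a root, and $i,j$ are adjacent by \eqref{eq:form}. By (F1), $S$ is an edge or a triangle.

It remains to list the roots $\beta$ with support $S$ for which all $\mu_i$ are roots. We write roots by their coefficients. In rank two the positive roots lie, after ordering the nodes, in $\{10,01,20,11,21,22\}$ or in $\{10,01,11,21,31,32\}$. The only solution of height at least $3$ is $21$, and it requires $20$ to be a root. For a triangle, the positive roots are $100,010,001,110,101,011,111$, together with $211$ for $\osp(2|4)$, and with $201,202,211,311,212,312,322$ for $G(3)$. None of $210,301,112,302,222$ is a root, so the only solution is $111$.
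\end{proof}

\subsection{The relations at $q=1$}

\begin{lem}\label{lem:cocycle}
Let $\varphi$ be a linear form on the part of $\overline T$ of weight $\beta$ and degree $d$, where $n=\hgt\beta\ge3$. Suppose that $\varphi$ vanishes on the ideal generated by the $\Jc_m$ with $m<n$.
\begin{enumerate}
\item There are bilinear forms $\eta,B$ on $\n$, with $B$ invariant and supersymmetric, such that
\[
\omega(xt^r,yt^s)=\delta_{r+s,d}\big(\eta(x,y)+sB(x,y)\big)
\]
is a $\Gamma$-invariant $2$-cocycle on $L^\circ$, and $\varphi([u,v])=\omega(\rho u,\rho v)$ for $u,v\in\fF$.
\item If $\kappa=1$, $\varphi$ kills the reductions of {\rm(C)}, and $\beta$ is not the sum of the simple roots of a triangle, then $B=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The formula $\omega(\rho u,\rho v)=\varphi([u,v])$ defines a cocycle on $L$. Take homogeneous eigenvectors $v_1,v_2,v_3\in\n$ of $\sigma$. The cocycle identity for the $v_at^{r_a}$ has the form $\phi_1(r_1)+\phi_2(r_2)+\phi_3(r_3)=0$, where $\phi_3(r)=\pm\omega([v_1,v_2]t^{d-r},v_3t^r)$, and cyclically. It holds whenever $\sum r_a=d$ and each $r_a$ lies in a fixed class modulo $\kappa$. So the $\phi_a$ are affine functions with a common slope.

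As $n\ge3$, one of the two arguments of $\omega$ always lies in $[\n,\n][t,t^{-1}]$. Thus $\omega$ has the stated form on $L$. Extend $\eta$ and $B$ by zero to the other pairs of eigenspaces. Skew symmetry and the cocycle identity are affine in the exponents, so they persist on $L^\circ$. Skew symmetry makes $B$ supersymmetric, and the equality of slopes makes it invariant.

(2) By Lemma \ref{lem:form} only two weights need attention; let $i$ be the black node. For $\beta=3\alpha_i$, put $b=B([e_i,e_i],e_i)$. The cocycle identity gives $3\eta([e_i,e_i],e_i)+db=0$. The first relation in (C) reduces to multiples of $\lambda\cdot[[x_{i,0},x_{i,0}],x_{i,1}]$ with $\lambda$ symmetric. For $\lambda=\sum_az_a^{d-1}$, the value of $\varphi$ on this element is $-db+(d+2)b=2b$. So $b=0$.

For $\beta=2\alpha_i+\alpha_j$, a coefficient of the second relation in (C) reduces to a nonzero multiple of
$[x_{i,1},[x_{i,0},x_{j,d-1}]]-[x_{i,0},[x_{i,1},x_{j,d-1}]]$.
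The value of $\varphi$ on this element is $-B(e_i,[e_i,e_j])$. In both cases the number found to vanish determines $B$.
\end{proof}

\begin{prop}\label{prop:cl}
We have $\Jc_n\subset\overline{\JS_n}$ for all $n$.
\end{prop}
\begin{proof}
An element $f\in\Jc_2$ satisfies $f=-\tau_1f$ and vanishes on $z=w$ in every component $(i,j)$ with $c_{ij}\ne0$. For $i=j$ even this is skew symmetry, and in the other cases it holds because $[e_i,e_j]\ne0$. If $i=j$ is black, $f$ is symmetric, so the zero is double. If $\kappa=2$, invariance gives a zero on $z=-w$ when $c_{i,\sigma j}\ne0$. So $f$ is divisible by the reduction of $M_{ij}$, and $f=\frac12(f-\tau_1f)$ is the reduction of a relation (A).

Let $n\ge3$ and use induction. Let $\varphi$ be a linear form in height $n$, fixed weight and degree $d$, which kills $\overline{\JS}$. We must show that it kills $\Jc\cap\fF$. Lemma \ref{lem:cocycle} gives $\omega,\eta,B$. The formula $\varphi^\circ([u,v])=\omega(\rho u,\rho v)$ extends $\varphi|_\fF$ to the free Lie superalgebra $\fF^\circ$. Let $s$ be a Lie polynomial of height $n$ in the $E_i$ which vanishes in $\n$. We claim that
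\begin{equation}\label{eq:claim}
\varphi^\circ(\lambda s)=0\qquad\text{for all }\lambda\in\overline{\Lambda_n^\circ}.
\end{equation}
By (F3) and \eqref{eq:allR}, $\varphi(\Phi(\lambda s))=0$. For $\kappa=1$ this is the claim.

For $\kappa=2$, the reduction $\Xi=\prod_{a<b}(z_a+z_b)$ is symmetric, so $\Xi\lambda s\in\fF^\circ$. On a Lie monomial of degree $d$, $\varphi^\circ$ is an affine function of the $n$ modes. Hence it kills a Lie monomial multiplied by a Laurent polynomial which vanishes to second order on the diagonal $z_1=\dots=z_n$. If $\epsilon\in\Gamma^n$ acts on exactly $m$ of the letters and $0<m<n$, then $\epsilon\Xi$ vanishes there to order $m(n-m)\ge2$. The other two elements of $\Gamma^n$ contribute equally, so $\varphi^\circ(\Xi\lambda s)=0$. Finally, $\Xi$ is invertible in $\overline{\Lambda_n^\circ}$ up to second order on the diagonal: choose $\Xi'$ with $\Xi\Xi'=1$ on the diagonal and use $\Xi'(2-\Xi\Xi')$. This proves \eqref{eq:claim}.

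Now consider each $Q$-homogeneous component of $\omega$. We show that $B=0$. By Lemmas \ref{lem:form} and \ref{lem:cocycle}(2), we may assume that the weight is $\alpha_1+\alpha_2+\alpha_3$ for a triangle $\{1,2,3\}$. Let $m_1=\pm[[E_2,E_3],E_1]$, and define $m_2,m_3$ cyclically, with signs such that $m_1+m_2+m_3=0$. The free Lie superalgebra has dimension $2$ in this weight and $\n$ has dimension $1$. So there is a relation $s=\sum s_am_a$ with the $s_a$ not all equal. If $E_a$ is given the mode $r_a$, with $\sum r_a=d$, then $\varphi^\circ$ takes the value $\text{const}\pm B([e_2,e_3],e_1)\sum s_ar_a$ on $s$. So \eqref{eq:claim} forces $B=0$.

Thus $\eta$ is a cocycle on $\n$. With $\lambda=\sum_az_a^d$, \eqref{eq:claim} says that the linear form $[u,v]\mapsto\eta(u,v)$ on the free Lie superalgebra on the $E_i$ kills all relations of $\n$. Hence $\eta$ is a coboundary, and $\varphi^\circ$ factors through $\rho$.
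\end{proof}

\subsection{The relations hold in the shuffle algebra}\label{sec:hold}

\begin{prop}\label{prop:hold}
We have $\JS\subset J$.
\end{prop}
\begin{proof}
The relations (A) lie in $J$ because $\Sh\circ(1-\tau_1)=0$.

Consider (C), and write $M=M_{ii}$. Here $g((i,z),(i,w))=-M(w,z)/M(z,w)$. Let $\ell=z_1+(p-p^2)z_2-p^3z_3$ and $P=\prod_{a<b}M(z_b,z_a)$. Then $P\Sh\ell$ is the antisymmetrisation of $\ell P$, so it is the Vandermonde determinant times a symmetric quartic $H$. Since $g((i,0),(i,w))=-p^{-1}$, the value of $\Sh\ell$ at $z_3=0$ is the shuffle map in two variables applied to
\[
\big(z_1+(p-p^2)z_2\big)-p^{-1}\big(z_1-p^3z_2\big)+p^{-2}\big((p-p^2)z_1-p^3z_2\big)=0.
\]
So $H$ is a scalar multiple of $z_1z_2z_3(z_1+z_2+z_3)$. Every permutation of $P$ vanishes at $(1,p,p^2)$, whence $H=0$.

For the second relation put $t_a=(pz_a-w)/(z_a-pw)$. On the component $(i,i,j)$, its image under $\Sh$ is $1+\tau_1$ applied to
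\[
(z_1-p^{-1}z_2)\big(1-(p+p^{-1})t_2+t_1t_2\big)=\frac{(p^{-1}-p)\,w\,M(z_1,z_2)}{(z_1-pw)(z_2-pw)} .
\]
This is zero because $\tau_1M=-M$.

We turn to (B). If $\kappa=2$, then
$g((i,z),(j,w))=g^\circ((i,z),(j,w))\,\xi_{ji}(w,z)/\xi_{ij}(z,w)$.
So $\Sh(\Xi f)=\Xi\Sh^\circ f$. Since $\Sh$ commutes with summation over $\Gamma^n$, we get $\Phi(J^\circ)\subset J$. It therefore suffices to take $\kappa=1$ and prove $\cR_\g\subset J$.

We use induction on the height. In height two, $\cR_\g$ is spanned by the $[E_i,E_j]$ with $c_{ij}=0$, which are among the relations (A). Let $s\in\cR_\g$ have weight $\beta$ and height $n\ge3$. By induction $\JS_m\subset J$ for $m<n$, so $\Jc_m\subset\overline J$ by Proposition \ref{prop:cl}. For $0<m<n$, the second factor of $\Delta_ms$ has degree at least $0$, and the part of degree $0$ is the finite type coproduct of $s$. As $\cR_\g$ is a coideal, induction and \eqref{eq:fact} give:
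\begin{equation}\label{eq:decay}
\Sh s\to0\quad\text{when }z_{m+1},\dots,z_n\text{ are scaled by a parameter tending to }0.
\end{equation}

\emph{Case 1: $\beta=\alpha_1+\alpha_2+\alpha_3$ for a triangle.} On the component $(1,2,3)$ we have $\Sh s=P/\prod_{a<b}(z_b-q^{c_{ab}}z_a)$ with $P$ a cubic form. By \eqref{eq:decay} and the $S_3$-invariance of $\Sh s$, $P$ is a multiple of $z_1z_2z_3$. In the term of $P$ belonging to an ordering in which $a$ precedes $b$, there is a factor $z_b-q^{c_{ab}}z_a$. So every term vanishes when $z_2=q^{c_{12}}z_1$, $z_3=q^{c_{23}}z_2$ and $z_1=q^{c_{13}}z_3$. By (F1) these equations have a solution with nonzero coordinates. Thus $P=0$.

\emph{Case 2: all other $\beta$.} For $u,v\in T_n$, let $(u,v)$ be the constant term of $(\Sh u)(z)\,v(z^{-1})$, expanded in the region $|z_1|\gg\dots\gg|z_n|$ and summed over components. This form is symmetric, as one sees by substituting $z'_a=z_{\pi a}^{-1}$ in the $\pi$-term of \eqref{eq:Sh}. Its radical is $J$. Let $Z$ be the $\A$-submodule of $T_{\A}$, in weight $\beta$ and degree $0$, spanned by $J_\A$ and by the words having a proper nonempty tail of degree at most $0$. By \eqref{eq:decay}, $(s,Z)=0$. It suffices to show that the quotient $T_{\A,\beta,0}/Z$ is zero.

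This quotient is finitely generated over $\A$. Indeed, the extreme coefficients of $M_{ij}$ are units and $\deg M_{ij}\le2$. So if a word with modes $r_1,\dots,r_n$ has $r_{a+1}>r_a+2$, then (A) expresses it through words in which the tail $r_{a+1}+\dots+r_n$ is smaller and the other tails are unchanged. The quotient is thus spanned by words with all proper tails positive and with $r_{a+1}\le r_a+2$ for all $a$. These have $r_1<0$, so their modes are bounded above, and there are finitely many of them.

By Nakayama's lemma, it remains to show that a linear form $\varphi$ on $\overline T_{\beta,0}$ killing the image of $Z$ is zero. Lemma \ref{lem:cocycle} applies to $\varphi$ and gives $B=0$. Also $\eta=0$, because words in the zero modes lie in $Z$. So $\varphi$ kills $\fF$. Order a homogeneous basis of $\fF$ so that the elements of degree at most $0$ come last. Any PBW monomial of degree $0$ with two or more factors then lies in the image of $Z$. Hence $\varphi=0$.
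\end{proof}

\subsection{Proof of Theorem \ref{thm:shuffle}}\label{sec:verma}
We have shown that $\Jc\subset\overline{\JS}\subset\overline J$.

For $\lambda\in\Z^{I_\sigma}$, let $V_\lambda\cong T$ be the $\widetilde\U$-module induced from the character $x^-_{i,r},a_{i,r}\mapsto0$, $\gamma^{1/2}\mapsto1$, $k_i\mapsto q^{\lambda_i}$. By \eqref{eq:comm}, $J$ is a submodule. The operators $(\psi^+_{i,r}-\psi^-_{i,r})/\varpi$ preserve $T_\A$, and hence so do the $x^-_{i,r}$. Put
\[
f_{i,r}=d_i^{-1}\sum_{l=0}^{\kappa-1}(-1)^{rl}f_{\sigma^li}t^r,\qquad h_{i,r}=\sum_{l=0}^{\kappa-1}(-1)^{rl}h_{\sigma^li}t^r .
\]
Regard $\U(L)$ as the module over $\bigoplus_r\g_{[r]}t^r$ induced from $f_{i,r}\mapsto0$, $h_{i,r}\mapsto\delta_{r,0}\lambda_i$. By \eqref{eq:ax} and \eqref{eq:xx}, $\rho$ intertwines the reductions of $x^+_{i,r}$, $x^-_{i,r}$ and $(\psi^+_{i,r}-\psi^-_{i,r})/\varpi$ with $e_{i,r}$, $f_{i,r}$ and $h_{i,r}$. So $\rho(\overline J)$ is a submodule. It is also a coideal, since $\cS_\A$ is torsion free.

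A nonzero homogeneous element of least height in $\rho(\overline J)$ would be primitive. It would thus have the form $xt^d$, with $x\in\n$ of height at least $2$, and it would commute with all $f_{j,s}$. Then $[f_j,x]=0$ for all $j\in I$, which forces $x=0$. Therefore
\begin{equation}\label{eq:three}
\Jc=\overline{\JS}=\overline J .
\end{equation}

Now assume that $\JS_m=J_m$ for $m<n$. The module $W=J_{n,\A}/\JS_{n,\A}$ is graded and finitely generated over the noetherian ring $\Lambda_{n,\A}$. By \eqref{eq:three}, $W=\varpi W$. So $W$ is killed by some $1+\varpi\lambda$, and taking a homogeneous part we may assume that $\deg\lambda=0$.

Suppose that $K\otimes W\ne0$, and let $D$ be a point of its support over an algebraic closure of $K$. This is an unordered $n$-tuple of points of $Y/\Gamma$. Since $1+\varpi\lambda(D)=0$, the ratios $z_a/z_b$ of its coordinates do not all lie in $\A^\times$. So $D=D'\sqcup D''$ with $0<m=|D'|<n$, where no ratio between $D'$ and $D''$ lies in $\A^\times$. In particular, no $M_{ij}$ or $N_{ij}$ vanishes on such a pair.

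Complete at $D$. Then $T_n$ becomes the product of the completed local rings of $(Y/\Gamma)^n$ at the orderings of $D$. The relations (A) allow us to move a point of $D''$ past a point of $D'$. So every element of the completion of $J_n$ is congruent, modulo the completion of $\JS_n$, to an element $f$ supported on orderings which begin with $D'$. At those orderings $\Sh f=(\Sh\otimes\Sh)f$. After clearing denominators, $\Sh\otimes\Sh$ is a $\Lambda_n$-linear endomorphism of $T_n$ with kernel $J_m\otimes T_{n-m}+T_m\otimes J_{n-m}\subset\JS_n$. Completion is exact, so $f$ lies in the completion of $\JS_n$. This contradicts the choice of $D$. Hence $\JS=J$, and Lemma \ref{lem:tri} gives the triangular decomposition. \qed

\section{Proof of the main theorem}\label{sec:proof}

For $j\in I_\sigma$ we now write $E_j,F_j$ for $x^+_{j,0},x^-_{j,0}\in\Dr$. Let $\U_0^+$ be the subalgebra generated by the $E_j$, and $\U_0$ the one generated by the $E_j,F_j,k_j^{\pm1}$. After clearing denominators, $\Sh$ embeds $\cS_\A$ in a free $\A$-module. So $\dim\overline V=\dim V$ for every finite dimensional subspace $V\subset\cS$.

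\subsection{Two subalgebras}\label{sec:slope}
Let $\cS_{\ge0}$ be the space of $u\in\cS$ such that all second factors of $\Delta u$ have degree at least $0$. Let $\cS_{<0}$ be the space of $u$ such that all first factors of $\Delta u$ of positive height have negative degree. Both are subalgebras, since the braiding transfers degree only to the second factor. They contain the $x_{i,r}$ with $r\ge0$ and $r<0$ respectively. The space $\cS_{<0}$ is stable under power sums of negative degree and, by coassociativity, under the $\partial''_{j,r}$. It is killed by $\partial'_{j,r}$ for $r\ge0$.

\begin{lem}\label{lem:slope}
We have $\overline{\cS_{\ge0}}\subset\U(L_{\ge0})$ and $\overline{\cS_{<0}}\subset\U(L_{<0})$, where the subscripts on $L$ refer to the degree. The degree zero part of $\cS_{\ge0}$ is $\U_0^+$.
\end{lem}
\begin{proof}
Identify the coalgebra $\U(L)$ with the supersymmetric algebra of $L$. The condition on the coproduct implies that the partial derivative with respect to any basis vector of an excluded degree is zero. This gives the inclusions. For the last claim, $\U_0^+\subset\cS_{\ge0}$, and its reduction contains $\U(\n_{[0]})$ by (F2). Now compare dimensions in each weight.
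\end{proof}

Let $X_\beta$ be the part of $\cS_{<0}$ of weight $\beta\in Q_\sigma$ and degree $-1$.

\begin{lem}\label{lem:X}
\begin{enumerate}
\item $\Ad_l(X_\beta)\subset X_{\beta+\alpha_l}$. The space $X_\beta$ has dimension $\dim(\n_{[1]})_\beta$ and is spanned by elements $\Ad_{l_1}\cdots\Ad_{l_m}(x_{i,-1})$.
\item If $u\in X_\beta$, then $[a_{l,1},u]\in\gamma^{-1/2}\U_0^+$. If moreover $\hgt\beta\ge2$, then $[u,F_j]\in X_{\beta-\alpha_j}k_j^{-1}$ and $[u,x^-_{j,1}]\in\gamma^{-1}k_j\U_0^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In $\Delta(E_lu)$ and $\Delta(uE_l)$, the only term with a first factor of positive height and nonnegative degree is a multiple of $E_l\otimes u$. Its coefficients are $1$ and $(-1)^{|l||u|}q^{-\langle\alpha_l,\beta\rangle}$, so it cancels in $\Ad_l(u)$.

Lemma \ref{lem:slope} gives $\dim X_\beta\le\dim(\n_{[1]})_\beta$. By (F2), $(\g/\mathfrak z)_{[1]}$ is generated over $\n_{[0]}$ by a lowest weight vector. So $\n_{[1]}$ is generated over $\n_{[0]}$ by its part of height one. The reductions of the stated elements therefore span $(\n_{[1]})_\beta t^{-1}$.

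(2) Apart from $1\otimes u$, all terms of $\Delta u$ have second factor of degree at least $0$. Hence $\partial'_{j,-1}u$, and the product of $u$ with a power sum of degree one, are degree zero elements of $\cS_{\ge0}$. They lie in $\U_0^+$ by Lemma \ref{lem:slope}. If $\hgt\beta\ge2$, then $\partial'_{j,r}u=0$ for $r\ge0$, and $\partial''_{j,r}u=0$ for $r<0$. Now apply \eqref{eq:comm} with $s=0$ and $s=1$.
\end{proof}

\subsection{The affine Chevalley generators}

\begin{lem}\label{lem:ef}
For $u\in X_\beta$ and $v\in\Omega(X_{\beta'})$ we have $[u,v]\in\gamma^{-1}\U_0^+k_{\beta'}+\gamma\U_0$. Moreover, for some $c_0\in K^\times$,
\[
[u_\theta,\Omega(u_\theta)]=c_0(\gamma^{-1}k_\theta-\gamma k_\theta^{-1}).
\]
\end{lem}
\begin{proof}
We use induction on $\hgt\beta$. For $u=x^+_{i,-1}$ the claim is \eqref{eq:xx} if $\hgt\beta'=1$. If $\hgt\beta'\geq2$, it follows by applying $\Omega$ to the last statement of Lemma \ref{lem:X}.

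Let $u=\Ad_l(u')$ with $u'\in X_{\beta-\alpha_l}$, and expand $[u,v]$ by the Leibniz rule. The terms containing $[u',v]$ have the required form by induction. Write $[E_l,v]=k_lv'$. The power of $q$ in $\Ad_l$ cancels the one arising from moving $k_l$ past $u'$, so the remaining terms equal $\pm k_l[v',u']$. If $\hgt\beta'\ge2$, then $v'\in\Omega(X_{\beta'-\alpha_l})$ by Lemma \ref{lem:X}(2), and induction applies. Otherwise $v'=0$, or $\beta'=\alpha_l$ and $v'\in K\gamma^{-1/2}a_{l,1}$. In the latter case $k_l[v',u']\in\gamma^{-1}\U_0^+k_l$ by Lemma \ref{lem:X}(2). This proves the first claim.

By weight, it follows that $[u_\theta,\Omega(u_\theta)]=c_0\gamma^{-1}k_\theta+\gamma v$ with $c_0\in K$ and $v\in\U_0$. The left side is fixed by $\Omega$, and the sum $\gamma^{-1}\U_0+\gamma\U_0$ is direct by Theorem \ref{thm:shuffle}. So $v=c_1k_\theta^{-1}$ with $c_1\in K$. The character $x^\pm,a\mapsto0$, $k_i,\gamma^{1/2}\mapsto1$ gives $c_1=-c_0$.

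Finally, let $[u_\theta,\Omega(u_\theta)]$ act on the generator of $V_\lambda/J$ from Section \ref{sec:verma}. The eigenvalue reduces to $\lambda([x,y])$, where $x,y\in\g_{[1]}$ are nonzero vectors of weights $\theta$ and $-\theta$. These weight spaces are one dimensional and are paired by the invariant form. So $[x,y]$ is a nonzero multiple of the element of $\mathfrak h$ corresponding to $\theta$. The eigenvalue is thus nonzero for some $\lambda$, and $c_0\ne0$.
\end{proof}

Since $\theta$ is the highest weight, Lemma \ref{lem:X}(1) gives $\Ad_l(u_\theta)\in X_{\theta+\alpha_l}=0$. This says that $[E_l,u_\theta k_\theta]=0$, and applying $\Omega$ gives $[k_\theta^{-1}\Omega(u_\theta),F_l]=0$. Together with Lemma \ref{lem:ef}, this shows that for a unique $c\in K^\times$ the assignments of Theorem \ref{thm:main} respect \eqref{eq:DJ}. They define a homomorphism $\widetilde\Psi$ on the algebra with only those relations, with $K_\delta^{1/2}$ adjoined. We write $F_0=u_\theta k_\theta$.

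\subsection{Proof of Theorem \ref{thm:main}}
Let $\cP$ be the commutative subalgebra generated by the $\gamma^{-r/2}a_{i,r}$ with $r<0$. Let $\cN\subset\Dr$ be the span of the elements
\[
\gamma^{-\deg v}\,v\,P\,u\,k_\beta,\qquad v\in\Omega(\cS_{\ge0}),\quad P\in\cP,\quad u\in\cS_{<0}\text{ of weight }\beta\in Q_\sigma,
\]
with $u$ and $v$ homogeneous. Put $\mathcal H=K[k_i^{\pm1},\gamma^{\pm1/2}]$.

\begin{lem}\label{lem:N}
\begin{enumerate}
\item $\cN$ contains the subalgebra generated by the $F_j$ for $j\in I_\sigma\cup\{0\}$.
\item $\dim\cN_\nu\le\dim\U(\hn^-)_\nu$ for all weights $\nu$.
\item The multiplication map $\cN\otimes\mathcal H\otimes\Omega(\cN)\to\Dr$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $1\in\cN$, and $\cN F_0\subset\cN$ because $u_\theta\in\cS_{<0}$. Let $j\in I_\sigma$. For $u\in\cS_{<0}$, \eqref{eq:comm} gives
\[
\varpi[u,F_j]=-\sum_{r\le0}(\partial''_{j,r}u)\,\gamma^{-r/2}\psi^-_{j,r}\in\cS_{<0}\,\cP\,k_j^{-1}.
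\]
By \eqref{eq:ax}, $\cS_{<0}\cP\subset\cP\cS_{<0}$ and $\cP F_j\subset\sum_{s\le0}\gamma^{-s}x^-_{j,s}\cP$. Hence $\cN F_j\subset\cN$.

(2) This follows from Lemma \ref{lem:slope}, Remark \ref{rem:rank}, (F2) and the PBW theorem for $\hn^-$.

(3) Consider the $\A$-subalgebra generated by $x^+_{i,r}$, $\varpi^2x^-_{i,r}$, $a_{i,r}$, $k_i^{\pm1}$ and $\gamma^{\pm1/2}$. Note that $u_{ij,r}\in\varpi\A$. By the relations (1) and Theorem \ref{thm:shuffle}, this is an $\A$-form of $\Dr$ whose reduction is a tensor product of three mutually supercommuting algebras. They are the opposite algebra of $\U(L)$, a polynomial ring in the $a$'s over $\C[k_i^{\pm1},\gamma^{\pm1/2}]$, and $\U(L)$.

Choose homogeneous bases of $\cS_{\ge0}$, $\cS_{<0}$ and $\cP$ with linearly independent reductions. They give bases of $\cN$ and $\Omega(\cN)$, which we rescale by the appropriate powers of $\varpi^2$. By Lemma \ref{lem:slope} and the decomposition $\U(L)=\U(L_{<0})\otimes\U(L_{\ge0})$, the products of a basis vector of $\cN$, a monomial of $\mathcal H$ and a basis vector of $\Omega(\cN)$ have linearly independent reductions. So these products are linearly independent over $K$.
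\end{proof}

We can now finish the proof. Let $\mathcal K$ be the kernel of $\widetilde\Psi$ on the free algebra $\mathcal F$ generated by the $F_j$, $j\in I_\sigma\cup\{0\}$. For homogeneous $u\in\mathcal K$, write $[E_j,u]=u'K_j+u''K_j^{-1}$ with $u',u''\in\mathcal F$. Parts (1) and (3) of Lemma \ref{lem:N} show that $u',u''\in\mathcal K$. By induction on the height, $\mathcal K\subset\cR^-$. Together with Lemmas \ref{lem:N} and \ref{lem:semi}, this gives for every weight $\nu$
\[
\dim(\mathcal F/\cR^-)_\nu\le\dim(\mathcal F/\mathcal K)_\nu\le\dim\cN_\nu\le\dim\U(\hn^-)_\nu\le\dim(\mathcal F/\cR^-)_\nu .
\]
All these numbers are finite, so they are equal. Thus $\mathcal K=\cR^-$, and $\widetilde\Psi$ maps $\mathcal F/\cR^-$ isomorphically onto $\cN$. Applying $\Omega$, it maps $K\langle E_j\rangle/\cR$ isomorphically onto $\Omega(\cN)$. In particular, $\widetilde\Psi$ descends to a homomorphism $\Psi$ on $\U_q(\hg)$.

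The map $\Psi$ identifies the Cartan part of $\U_q(\hg)$ with $\mathcal H$. It is therefore injective, by Lemma \ref{lem:N}(3) and the triangular decomposition of $\U_q(\hg)$. The space $\cN$ contains $\gamma^{-r}x^-_{i,r}$ for $r\le0$, and contains $x^+_{i,r}k_i$ and $\gamma^{-r/2}a_{i,r}$ for $r<0$. These elements, their images under $\Omega$, and $\mathcal H$ generate $\Dr$. So $\Psi$ is surjective. \qed

\end{document}
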